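\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{tha}{Theorem A}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Traces of bounded functions from model subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyakonov described the traces of the model subspace $K^\infty_B$ on the zeros of an interpolating Blaschke product $B$. We describe the traces of $K^\infty_\theta$, for an arbitrary inner function $\theta$, on an arbitrary uniqueness sequence for $K^2_\theta$. In particular, the Carleson condition is removed. The criterion is of Pick type and gives the norm of the interpolant exactly. We also find the best constant in Dyakonov's theorem and determine the Blaschke products all of whose subproducts obey it. For complete interpolating sequences, the diagonal entries of the Pick matrices suffice under either of two natural hypotheses, but not in general. A less explicit criterion, still exact, covers all sequences of nodes.
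\end{abstract}

\maketitle

\section{Introduction and results}

We write $\D$ for the unit disk, $\T$ for the unit circle, $m$ for normalized Lebesgue measure on $\T$, and $H^p$ for the Hardy spaces, regarded as subspaces of $L^p(m)$; see \cite{G}. A nonconstant inner function $\theta$ generates the {\it model subspaces}
$$K^p_\theta:=H^p\cap\theta\,\ov{zH^p},\qquad 1\le p\le\infty.$$
Two conjugations will be used, namely
$$\wt f:=\ov z\ov f\theta\qquad\text{and}\qquad f^*:=\ov f\theta=z\wt f.$$
The first preserves $K^p_\theta$, and the second preserves the slightly larger space $K^p_{z\theta}=H^p\cap\theta\ov{H^p}$. The reproducing kernel of $K^2_\theta$ at $a\in\D$ is
$$\kappa_a(z):=\frac{1-\ov{\theta(a)}\theta(z)}{1-\ov az}.$$

Throughout, $Z=\{a_j\}$ is a finite or infinite sequence of distinct points of $\D$, and $X|_Z$ is the space of traces $\{f(a_j)\}$ of the functions $f\in X$. When $Z$ satisfies the Blaschke condition, $B=B_Z=\prod_jb_j$ is its Blaschke product, with the usual normalization $b_j(0)\ge0$. We put $B_{(n)}:=b_1\cdots b_n$ and
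$$\delta_j:=|B'(a_j)|\,(1-|a_j|^2).$$
Both $Z$ and $B$ are called {\it interpolating} if $\inf_j\delta_j>0$; by Carleson's theorem, this amounts to $H^\infty|_Z=\ell^\infty$. For such a sequence, the equality $K^\infty_B|_Z=\ell^\infty$ is equivalent to the {\it uniform Frostman condition}
\begin{equation}\label{eq:frost}
\sup_{\zeta\in\T}\sum_j\frac{1-|a_j|}{|\zeta-a_j|}<\infty;
\end{equation}
see \cite{HV,C2}. Dyakonov \cite[Theorem 1.1]{D1} identified the trace space when \eqref{eq:frost} is not assumed.

\begin{tha}
Let $B$ be an interpolating Blaschke product with zeros $Z$. A sequence $w=\{w_j\}\in\ell^\infty$ lies in $K^\infty_B|_Z$ if and only if the numbers
\begin{equation}\label{eq:wtilde}
\wt w_k:=\sum_j\frac{w_j}{B'(a_j)(1-a_j\ov a_k)}
\end{equation}
form a bounded sequence.
\end{tha}

The proof in \cite{D1} rests on Cohn's maximum principle \cite{C2}. Gorkin and Wick \cite{GW} applied the theorem to unions and perturbations of interpolating sequences, and Dyakonov \cite{D2} obtained analogues for smoothness classes. These trace descriptions keep $B$ interpolating. The problem for other inner functions and other nodes was raised in \cite[Section 1]{D1}.

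The meaning of \eqref{eq:wtilde} is that $\wt w_k=\ov{\wt f(a_k)}$, where $f$ is the only function in $K^2_B$ with trace $w$. This makes sense whenever $Z$ is a {\it uniqueness sequence} for $K^2_\theta$, that is, whenever no nonzero function in $K^2_\theta$ vanishes on $Z$. For such a $Z$, and for $w=f|_Z$ with $f\in K^2_\theta$, we define
$$\wt w_k:=\ov{\wt f(a_k)},\qquad w^*_k:=f^*(a_k)=a_k\ov{\wt w_k},\qquad\theta_k:=\theta(a_k).$$
Our main result covers all of these situations.

\begin{thm}\label{thm:main}
Let $\theta$ be inner, let $Z$ be a uniqueness sequence for $K^2_\theta$, and let $w\in K^2_\theta|_Z$. There is an $f\in K^\infty_\theta$ with $f|_Z=w$ and $\|f\|_\infty\le M$ if and only if
\begin{multline}\label{eq:pick}
\Bigl|\sum_{j,k}c_j\ov c_k\frac{w_k-\theta_k\ov{w^*_j}}{1-\ov a_ja_k}\Bigr|
+\Bigl|\sum_{j,k}c_j\ov c_k\frac{w^*_k-\theta_k\ov{w_j}}{1-\ov a_ja_k}\Bigr|\\
\le M\sum_{j,k}c_j\ov c_k\frac{1-\theta_k\ov\theta_j}{1-\ov a_ja_k}
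\end{multline}
for every finitely supported sequence $\{c_j\}$.
\end{thm}

When $\theta=B$, no a priori assumption on $w$ is needed. We call a matrix {\it positive} if all its finite principal submatrices are positive semidefinite.

\begin{thm}\label{thm:blaschke}
Let $B$ be any Blaschke product with simple zeros $Z$. A sequence $w$ is the trace of some $f\in K^\infty_B$ with $\|f\|_\infty\le M$ if and only if the limits
\begin{equation}\label{eq:limit}
\wt w_k=\lim_n\sum_{j\le n}\frac{w_j}{B_{(n)}'(a_j)(1-a_j\ov a_k)}
\end{equation}
exist and, for all $\alpha,\beta\in\T$, the matrix
$$\left[\frac{2M-v_k-\ov v_j}{1-\ov a_ja_k}\right]_{j,k},\qquad\text{where }\ v_k:=\alpha w_k+\beta a_k\ov{\wt w_k},$$
is positive.
\end{thm}

Next comes the sharp form of Theorem A. Its short proof uses neither BMO nor Cohn's principle.

\begin{thm}\label{thm:sharp}
Let $B$ be any Blaschke product with simple zeros $Z$, let $f\in K^2_B$, and put $w=f|_Z$. Then
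\begin{equation}\label{eq:sharp}
\|f\|_\infty\le\sup_j\frac{|w_j|+|a_j\wt w_j|}{\delta_j}.
\end{equation}
In particular, $\|f\|_\infty\le\delta^{-1}(\|w\|_\infty+\|\wt w\|_\infty)$ whenever $\inf_j\delta_j\ge\delta$. For each $\delta\in(0,1)$, the factor $\delta^{-1}$ is best possible.
\end{thm}

One may ask whether matrices are really needed in Theorem \ref{thm:blaschke}. Let us say that $B$ has {\it property} (D) if every $w\in K^2_B|_Z$ with $w,\wt w\in\ell^\infty$ belongs to $K^\infty_B|_Z$. An interpolating product shares this property with all its subproducts. We can determine exactly how far that statement extends.

\begin{thm}\label{thm:hered}
Let $B$ be a Blaschke product with simple zeros $Z$. All subproducts of $B$, including $B$, have property {\rm(D)} if and only if $Z$ is the union of two interpolating sequences, one of which satisfies \eqref{eq:frost} (and may be empty).
\end{thm}

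Now suppose that $Z$ is a {\it complete interpolating sequence} for $K^2_\theta$, meaning that the functions $\kappa_{a_j}/\|\kappa_{a_j}\|_2$ form a Riesz basis. Then $\ell^\infty\subset K^2_\theta|_Z$, there is a nonzero $G\in K^2_{z\theta}$ vanishing on $Z$, and
\begin{equation}\label{eq:gen}
\wt w_k=\ov{G^*(a_k)}\sum_j\frac{w_j}{G'(a_j)(1-a_j\ov a_k)};
\end{equation}
see Lemma \ref{lem:conj}. In the setting of Theorem A, we have $\theta=G=B$ and $G^*=1$. The diagonal terms of \eqref{eq:pick} give the necessary condition
\begin{equation}\label{eq:diag}
\sup_k\frac{|w_k-\theta_k\ov{w^*_k}|+|w^*_k-\theta_k\ov{w_k}|}{1-|\theta_k|^2}<\infty.
\end{equation}
Recall that $\theta$ is {\it one-component} if the set $\{|\theta|<\eps\}$ is connected for some $\eps\in(0,1)$.

\begin{thm}\label{thm:cis}
Let $Z$ be a complete interpolating sequence for $K^2_\theta$, and let $w\in\ell^\infty$.
\par{\rm(a)} If $\sup_j|\theta_j|<1$, then $w\in K^\infty_\theta|_Z$ if and only if $\wt w\in\ell^\infty$.
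\par{\rm(b)} If $\theta$ is one-component, then $w\in K^\infty_\theta|_Z$ if and only if \eqref{eq:diag} holds.
\par{\rm(c)} There exist $\theta$, $Z$ and $w$ as above for which \eqref{eq:diag} holds, and so $\wt w\in\ell^\infty$, although $w\notin K^\infty_\theta|_Z$.
\end{thm}

Thus part (a) carries Theorem A over to arbitrary inner functions, while part (c) shows that the off-diagonal terms in \eqref{eq:pick} cannot always be discarded. The classical prototype of part (b) is interpolation at the integers by bounded functions of exponential type; see \cite[Lecture 21]{L}.

Condition \eqref{eq:pick} can also be split into two ordinary Nevanlinna--Pick problems, at a cost which we determine exactly. For an inner function $I$ and for $h\in H^2$, put
$$\|h\|_I:=\inf\{\|\varphi\|_\infty:\ \varphi\in H^\infty,\ \varphi-h\in IH^2\}\in[0,\infty].$$
If $I=B_Z$, this is the least norm of an $H^\infty$ function that agrees with $h$ on $Z$.

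\begin{thm}\label{thm:split}
Let $\theta$ and $I$ be inner functions with $\gamma:=\dist(I,\theta H^\infty)<1$. Then
$$\|f\|_\infty\le\frac{\|f\|_I+\|f^*\|_I}{1-\gamma},\qquad f\in K^2_\theta.$$
For each $\gamma\in[0,1)$, the constant is best possible.
\end{thm}

By Nehari's theorem, the hypothesis says that the projection onto $K^2_I$ is bounded below on $K^2_\theta$; cf.\ \cite{HNP}. For $I=\theta$, the qualitative content is that $f$ is bounded once $f$ and $\wt f$ are both in BMO. That much is contained in the proof of \cite[Theorem 1.3]{D2}.

Finally, if $Z$ is not a uniqueness sequence, then $w$ no longer determines $f$. An exact criterion is still available, in the spirit of Abrahamse's theorem \cite{Ab}.

\begin{thm}\label{thm:any}
Let $\theta$ be inner, and let $Z$ and $w$ be arbitrary. There is an $f\in K^\infty_\theta$ with $f|_Z=w$ and $\|f\|_\infty\le M$ if and only if the matrix
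$$\left[M^2\,\frac{\Phi(a_k)\ov{\Phi(a_j)}-\Phi^*(a_k)\ov{\Phi^*(a_j)}}{1-\ov a_ja_k}-w_k\ov w_j\right]_{j,k}$$
is positive for every $\Phi\in K^2_{z\theta}$ such that $1/\Phi$ lies in the closed unit ball of $H^2$.
\end{thm}

This last result comes from duality and requires a much larger family of tests. We do not obtain a criterion as explicit as \eqref{eq:pick} for sequences of non-uniqueness.

Section 2 contains the lemmas we need. The theorems are proved, in the order stated, in Sections 3--6.

\section{Preliminaries}

Unless otherwise indicated, integrals are taken over $\T$ with respect to $m$. For $f\in K^2_{z\theta}$ and $a\in\D$, set
$$D_f(a):=\frac{|f(a)-\theta(a)\ov{f^*(a)}|+|f^*(a)-\theta(a)\ov{f(a)}|}{1-|\theta(a)|^2}.$$
The identity
\begin{equation}\label{eq:alg}
(1-|t|^2)\,x=(x-t\ov y)+t\,\ov{(y-t\ov x)},\qquad x,y,t\in\C,
\end{equation}
shows that
\begin{equation}\label{eq:point}
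\max\{|f(a)|,|f^*(a)|\}\le D_f(a).
\end{equation}

\begin{lem}\label{lem:matrix}
If $f\in K^2_{z\theta}$ and $a,b\in\D$, then
$$\int f\kappa_b\ov{\kappa_a}=\frac{f(a)-\theta(a)\ov{f^*(b)}}{1-\ov ba}.$$
\end{lem}

\begin{proof}
The function $g:=(f-\ov{f^*(b)}\theta)/(1-\ov bz)$ differs from $f\kappa_b$ by an element of $\theta H^2$. It lies in $K^2_\theta$, because $\wt g=(f^*-f^*(b))/(z-b)\in H^2$. Hence the integral equals $g(a)$.
\end{proof}

\begin{lem}\label{lem:upper}
If $f\in K^\infty_{z\theta}$ and $u\in K^2_\theta$, then
$$\Bigl|\int f|u|^2\Bigr|+\Bigl|\int f^*|u|^2\Bigr|\le\|f\|_\infty\|u\|_2^2.$$
\end{lem}

\begin{proof}
Since $\theta|u|^2=zu\wt u\in zH^1$, we have $\int\varphi\theta^n|u|^2=0$ for $\varphi\in H^\infty$ and $n\ge1$. Given $\lambda\in\D$, consider the positive weight
$$W:=\frac{1-|\lambda|^2}{|1-\ov\lambda\theta|^2}=1+\sum_{n\ge1}\bigl(\ov\lambda{}^n\theta^n+\lambda^n\ov\theta{}^n\bigr).$$
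Using the relation $f\ov\theta{}^n=\ov{f^*\theta^{n-1}}$, we get
$$\int|u|^2W=\|u\|_2^2,\qquad\int f|u|^2W=\int f|u|^2+\lambda\,\ov{\int f^*|u|^2}.$$
The last expression therefore has modulus at most $\|f\|_\infty\|u\|_2^2$. Now take the supremum over $\lambda$.
\end{proof}

This lemma has several close relatives. The computation reflects Sedlock's description \cite{S} of the functions of Clark's unitary operators as truncated Toeplitz operators. For finite Blaschke products and boundary kernels, it gives the inequality $|f'|+|(f^*)'|\le|\theta'|\,\|f\|_\infty$ of \cite{LMR}. The condition $D_f(a)\le1$ appears in the description of the tetrablock in \cite{AWY}, and a similar numerical radius bound appears in \cite{Bh}.

\begin{lem}\label{lem:conj}
Formula \eqref{eq:limit} holds for every $w\in K^2_B|_Z$. If $Z$ is a complete interpolating sequence for $K^2_\theta$, then $\ell^\infty\subset K^2_\theta|_Z$, there is a nonzero $G\in K^2_{z\theta}$ with $G|_Z=0$, and \eqref{eq:gen} holds.
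\end{lem}

\begin{proof}
For $f\in K^2_B$, Cauchy's formula gives $\ov{\wt f(a_k)}=\int zf\ov B/(1-z\ov a_k)$. Since $B_{(n)}\to B$ in $L^2$, we obtain \eqref{eq:limit} by replacing $B$ with $B_{(n)}$ and computing residues.

In the second situation, $K^2_\theta|_Z$ is defined by the condition $\sum_j|w_j|^2\|\kappa_{a_j}\|_2^{-2}<\infty$. It contains the trace of $\kappa_0$, which is bounded away from zero, so it contains $\ell^\infty$. Let $g_j\in K^2_\theta$ equal $1$ at $a_j$ and vanish on the rest of $Z$. We may take $G=(z-a_1)g_1$. The function $G/(z-a_j)$ belongs to $K^2_\theta$, its tilde conjugate being $G^*/(1-\ov a_jz)$. By uniqueness, it is equal to $G'(a_j)g_j$, and $G'(a_j)\ne0$. Conjugating the $H^2$-convergent expansion $f=\sum_jw_jg_j$ yields \eqref{eq:gen}.
\end{proof}

We write $\rho$ for the pseudohyperbolic distance, and we call $\{z_j\}$ a {\it Carleson sequence} if the masses $1-|z_j|$ placed at the points $z_j$ form a Carleson measure. Two standard facts from \cite[Chapter VII]{G} will be used. A sequence is interpolating if and only if it is $\rho$-separated and Carleson. Also, $\{z_j\}$ is Carleson if
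\begin{equation}\label{eq:carl}
\sup_k\sum_j\frac{(1-|z_j|)(1-|z_k|)}{|1-\ov z_jz_k|^2}<\infty.
\end{equation}

The last lemma combines results of Cohn \cite{C1} and Aleksandrov \cite{Al}; see \cite[Sections 2.1 and 4.2]{ALMP} for this formulation.

\begin{lem}\label{lem:one}
If $\theta$ is one-component, there is a Jordan domain $\Omega\supset\D$ with rectifiable boundary such that each $u\in K^2_\theta$ extends to a function of the Smirnov class $E^2(\Omega)$, with comparable norm, and
$$\dist(z,\partial\Omega)\asymp\frac{1-|z|^2}{1-|\theta(z)|^2},\qquad z\in\D.$$
\end{lem}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:blaschke} and \ref{thm:sharp}}

\noindent{\it Proof of Theorem \ref{thm:main}.} Let $f\in K^2_\theta$ be the function with trace $w$. The linear span $\mathcal D$ of the kernels $\kappa_{a_j}$ is dense in $K^2_\theta$. By Lemma \ref{lem:matrix}, applied to $f$ and $f^*$, condition \eqref{eq:pick} says that
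\begin{equation}\label{eq:form}
\Bigl|\int f|u|^2\Bigr|+\Bigl|\int f^*|u|^2\Bigr|\le M\|u\|_2^2
\end{equation}
for all $u=\sum_jc_j\kappa_{a_j}\in\mathcal D$. Its necessity is thus a consequence of Lemma \ref{lem:upper}.

Conversely, assume \eqref{eq:form} on $\mathcal D$. By polarization, there are bounded operators $A_1$ and $A_2$ on $K^2_\theta$ such that
\begin{equation}\label{eq:ops}
\langle A_1u,v\rangle=\int fu\ov v,\qquad\langle A_2u,v\rangle=\int f^*u\ov v
\end{equation}
for $u,v\in\mathcal D$. By continuity,
$$|\langle A_1u,u\rangle|+|\langle A_2u,u\rangle|\le M\|u\|_2^2,\qquad u\in K^2_\theta.$$
Each $u\in\mathcal D$ is bounded, so for such $u$ the identities \eqref{eq:ops} extend to all $v\in K^2_\theta$. For a fixed bounded $v$, they then extend to all $u\in K^2_\theta$. In particular, they hold with $u=v=\kappa_a$ for every $a\in\D$, and so does \eqref{eq:form}. By Lemma \ref{lem:matrix}, this means that $D_f(a)\le M$. Now \eqref{eq:point} gives $\|f\|_\infty\le M$. \qed

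\medskip\noindent{\it Proof of Theorem \ref{thm:blaschke}.} Positivity for all $\alpha$ and $\beta$ is the same as \eqref{eq:pick} with $\theta_k=0$ and $w^*_k=a_k\ov{\wt w_k}$. In view of Theorem \ref{thm:main} and Lemma \ref{lem:conj}, we only have to check that this condition forces $w\in K^2_B|_Z$. On the span of finitely many kernels $\kappa_{a_j}=(1-\ov a_jz)^{-1}$, the operator $\kappa_{a_j}\mapsto\ov w_j\kappa_{a_j}$ has numerical radius at most $M$ by \eqref{eq:pick}, and hence norm at most $2M$. Pick's theorem then shows that $w\in H^\infty|_Z$. Projecting an interpolant onto $K^2_B$ does not change its trace. \qed

\medskip\noindent{\it Proof of Theorem \ref{thm:sharp}.} Let $\mathcal P$ denote the Poisson integral, and put $B_{n,j}:=B_{(n)}/b_j$. For $h\in H^2$, define
$$\Lambda_nh:=h-B_{(n)}\,\mathcal P[h\ov{B_{(n)}}]\qquad\text{in }\D.$$
The operator $\Lambda_n$ annihilates $B_{(n)}H^2$ and sends $B_{n,j}$ to $B_{n,j}(1-|b_j|^2)$. Lagrange interpolation therefore gives
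$$\Lambda_nh=\sum_{j\le n}\frac{h(a_j)}{B_{n,j}(a_j)}\,B_{n,j}\,(1-|b_j|^2).$$
For $s,t\in[0,1]$, we have
$$t(1-s^2)+s(1-t^2)=(s+t)(1-st)\le1-s^2t^2,$$
and it follows by induction that $\sum_{j\le n}|B_{n,j}|(1-|b_j|^2)\le1-|B_{(n)}|^2$. Let $S$ be the supremum in \eqref{eq:sharp}. Since $|B_{n,j}(a_j)|\ge\delta_j$, we obtain
$$|\Lambda_nf|+|\Lambda_nf^*|\le S\,(1-|B_{(n)}|^2).$$
As $B_{(n)}\to B$, the functions $\Lambda_nf$ and $\Lambda_nf^*$ tend pointwise to $f-B\ov{f^*}$ and $f^*-B\ov f$. Thus $D_f\le S$ in $\D$, and \eqref{eq:sharp} follows from \eqref{eq:point}.

To prove sharpness, fix $r\in(0,1)$ and $N\ge1$, and take $0<t_1<\dots<t_N<1$. Put
$$\beta_n:=\frac{z-t_n}{1-t_nz},\qquad U:=\prod_{n=1}^N\beta_n,\qquad p_n:=\frac{1-t_n}{1-t_nz},$$
so that $|p_n|\le1$ in $\D$ and $p_n(1)=U(1)=1$. Let $B:=(U^2-r^2)/(1-r^2U^2)$, which is a finite Blaschke product up to an irrelevant unimodular factor. The function
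$$f:=\frac{U}{N(1-r^2U^2)}\sum_np_n\qquad\text{satisfies}\qquad\wt f=\frac1{N(1-r^2U^2)}\sum_n\frac U{\beta_n}\,p_n.$$
Hence $f\in K^\infty_B$, and $\|f\|_\infty\ge f(1)=(1-r^2)^{-1}$.

Now let the mutual $\rho$-distances of the $t_n$ tend to $1$. Each $U\circ\beta_n^{-1}$ then tends to $z$ or $-z$, locally uniformly. By Hurwitz's theorem, the $2N$ zeros of $B$ are points at which one of the $\beta_n$ equals $\pm r+o(1)$, while the others have modulus $1-o(1)$. At these zeros,
$$\delta_j=\frac{2r}{1+r^2}+o(1),\qquad|w_j|\le\frac r{1-r^4},\qquad|\wt w_j|\le\frac{r+N^{-1}+o(1)}{1-r^4}.$$
So if $2r/(1+r^2)>\delta$, any admissible constant is at least $(1+r^2)/(2r+N^{-1})$. It remains to let $N\to\infty$ and $2r/(1+r^2)\downarrow\delta$. \qed

\section{Proof of Theorem \ref{thm:hered}}

\noindent{\it Sufficiency.} The hypothesis passes to subsequences, so it is enough to treat $B$ itself. Write $Z$ as a disjoint union $Y\cup Z_2$ of interpolating sequences, with $Z_2$ satisfying \eqref{eq:frost}. Let $Z_1$ consist of the points of $Y$ within $\rho$-distance $1/2$ of $Z_2$, let $Z_0:=Y\setminus Z_1$, and put $B_i:=B_{Z_i}$.

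Each point of $Z_2$ is that close to only boundedly many points of $Y$, and the corresponding terms in \eqref{eq:frost} are comparable. Hence $Z_1$ satisfies \eqref{eq:frost} too. The sequences $Z_0\cup Z_1$ and $Z_0\cup Z_2$ are separated and Carleson, so $|B_1|$ and $|B_2|$ are bounded away from zero on $Z_0$.

Let $f\in K^2_B$, with $f$ and $\wt f$ bounded on $Z$. There are $f_i\in K^2_{B_i}$ such that
$$f=f_1+B_1f_0+B_1B_0f_2,\qquad\wt f=\wt f_2+B_2\wt f_0+B_2B_0\wt f_1,$$
each $\wt f_i$ being formed with respect to $B_i$. Thus $f_1$ is bounded on $Z_1$, and $\wt f_2$ is bounded on $Z_2$. Since $K^\infty_{B_i}|_{Z_i}=\ell^\infty$ for $i=1,2$, both $f_1$ and $f_2$ are in $H^\infty$. It follows that $f_0$ and $\wt f_0$ are bounded on $Z_0$. Theorem \ref{thm:sharp} gives $f_0\in H^\infty$, and so $f\in H^\infty$.

\medskip\noindent{\it Necessity.} Assume that $B_Y$ has property (D) for every $Y\subset Z$. By the closed graph theorem,
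\begin{equation}\label{eq:cg}
\|f\|_\infty\le C_Y\Bigl(\|f\|_2+\sup_Y\,(|f|+|\wt f|)\Bigr),\qquad f\in K^\infty_{B_Y}.
\end{equation}

{\it Step 1: $Z$ is a Carleson sequence.} Otherwise, there are points $\eta_n\in\T$, numbers $\ell_n\to0$ and finite sets $F_n\subset Z\cap\{|z-\eta_n|<\ell_n\}$ with $\sum_{a\in F_n}(1-|a|)\ge n\ell_n$. Passing to a subsequence, we may assume that all the $\ell_n$ are small, that $\eta_n\to\eta$, and that
$$F_i\subset\{|z-\eta|<\ell_n\}\quad(i>n),\qquad F_i\subset\{|z|<1-\ell_n\}\quad(i<n).$$
One of the two points $\zeta_n\in\T$ with $|\zeta_n-\eta_n|=3\ell_n$ satisfies $|\zeta_n-\eta|\ge2\ell_n$. Its distance from $Y:=\bigcup_iF_i$ is then at least $\ell_n$, while
$$L_n:=|B'_{F_n}(\zeta_n)|=\sum_{a\in F_n}\frac{1-|a|^2}{|\zeta_n-a|^2}\ge\frac n{16\ell_n}.$$
Consider
$$f_n:=\frac{1-\ov{B_{F_n}(\zeta_n)}B_{F_n}}{L_n(1-\ov\zeta_nz)}\in K^\infty_{B_Y}.$$
Its conjugate in $K^\infty_{B_Y}$ is a unimodular multiple of $f_nB_Y/B_{F_n}$. We have $f_n(\zeta_n)=1$ and $\|f_n\|_2^2=1/L_n\to0$, while $|\wt f_n|\le|f_n|\le32/n$ on $Y$. This contradicts \eqref{eq:cg}.

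\smallskip{\it Step 2: a uniform estimate.} Call a finite set $F\subset Z$ {\it $\eps$-split} if it has a partition $F=F'\cup F''$ with $|B_{F'}|\le\eps$ and $|B_{F''}|\le\eps$ on $F$. We claim that there exist an integer $n\ge1$ and a finite set $X\subset Z$ such that
\begin{equation}\label{eq:unif}
\|f\|_\infty\le n\max_F\,(|f|+|\wt f|),\qquad f\in K^\infty_{B_F},
\end{equation}
for every $(1/n)$-split set $F\subset Z\setminus X$.

If not, we can choose pairwise disjoint $(1/n)$-split sets $F_n$ and functions $f_n\in K^\infty_{B_{F_n}}$ with $\|f_n\|_\infty=1$ and $|f_n|+|\wt f_n|<1/n$ on $F_n$. Disjointness and the Blaschke condition imply that $B_{F_n}\to1$ in $L^2$, whence
$$\|f_n\|_2^2=\|\wt f_n\|_2^2=\int zf_n\wt f_n\,(\ov{B_{F_n}}-1)\to0.$$
We may therefore restrict all indices to a subsequence along which the maximum of $|f_n|+|\wt f_n|$ on $\bigcup_{i\le n}F_i$ tends to $0$. Put $Y:=\bigcup_iF_i$ and $g_n:=f_n\prod_{i>n}B_{F_i'}$. Then $g_n\in K^\infty_{B_Y}$, and its conjugate in that space is
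$$\wt g_n=\wt f_n\prod_{i<n}B_{F_i}\prod_{i>n}B_{F_i''}.$$
Both $g_n$ and $\wt g_n$ tend to $0$ in $L^2$ and uniformly on $Y$, whereas $\|g_n\|_\infty=1$. This again contradicts \eqref{eq:cg}, and the claim follows.

\smallskip{\it Step 3: the decomposition.} Fix $n$ and $X$ as in \eqref{eq:unif}, and let $\eps:=1/(6n)$. Suppose that $a,b,c$ are distinct points of $Z\setminus X$ with $\rho(a,b)\le\eps$ and $\rho(a,c)\le\eps$. The set $F=\{a,b,c\}$ is then $2\eps$-split. For $f=B_{\{a\}}/(1-\ov cz)$, the function $\wt f$ is a unimodular multiple of $B_{\{b\}}/(1-\ov cz)$. Hence $|f|+|\wt f|\le4\eps\|f\|_\infty$ on $F$, contrary to \eqref{eq:unif}.

Consequently, the pairs of points of $Z\setminus X$ at distance at most $\eps$ are mutually disjoint. Form $Z'$ by taking one point from each pair. Both $Z'$ and $Z\setminus Z'$ are separated, so they are interpolating by Step 1.

It remains to verify \eqref{eq:frost} for $Z'$. Let $F'\subset Z'$ be finite, and let $F''$ consist of the other members of the corresponding pairs. Then $F=F'\cup F''$ is $\eps$-split. If $g\in K^\infty_{B_{F'}}$, its conjugate in $K^\infty_{B_F}$ is divisible by $B_{F''}$, and so has modulus at most $\eps\|g\|_\infty$ on $F$. Also, Schwarz's lemma gives $\max_F|g|\le\max_{F'}|g|+2\eps\|g\|_\infty$. Therefore \eqref{eq:unif} yields $\|g\|_\infty\le2n\max_{F'}|g|$. In the Lagrange formula
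$$g(\zeta)=B_{F'}(\zeta)\sum_{a\in F'}\frac{g(a)}{B_{F'}'(a)(\zeta-a)},\qquad\zeta\in\T,$$
the values $g(a)$ are arbitrary and $|B'_{F'}(a)|^{-1}\ge1-|a|$. Thus $\sum_{a\in F'}(1-|a|)/|\zeta-a|\le2n$, as required. \qed

\section{Proof of Theorem \ref{thm:cis}}

\noindent{\it Parts} (a) {\it and} (b). If $\sup_j|\theta_j|<1$ and $w\in\ell^\infty$, then \eqref{eq:diag} is equivalent to $\wt w\in\ell^\infty$. So in both cases we have to prove that \eqref{eq:diag} is sufficient. Put
$$r_j:=\|\kappa_{a_j}\|_2^{-2}=\frac{1-|a_j|^2}{1-|\theta_j|^2}.$$
We first show that
\begin{equation}\label{eq:sep}
|1-\ov a_ja_k|\gtrsim r_j+r_k\qquad(j\ne k)
\end{equation}
and that there are points $z_j\in\D$ with
\begin{equation}\label{eq:move}
|z_j-a_j|\lesssim r_j,\qquad1-|z_j|\asymp r_j,\qquad\sup_j|\theta(z_j)|<1.
\end{equation}

In case (a) this is clear, with $z_j=a_j$. In case (b), Lemma \ref{lem:one} and the usual growth estimate in $E^2(\Omega)$ give
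$$|u(z)|\lesssim\|u\|_2\dist(z,\partial\Omega)^{-1/2},\qquad u\in K^2_\theta,\ z\in\Omega.$$
Suppose that $|a_j-a_k|\le\eps r_j$ with $\eps$ small. Since $\dist(a_j,\partial\Omega)\asymp r_j$, Cauchy's estimate yields $\|\kappa_{a_j}-\kappa_{a_k}\|_2\lesssim\eps\|\kappa_{a_j}\|_2$. For a Riesz basis and $j\ne k$, this is impossible once $\eps$ is small enough. As $|1-\ov a_ja_k|\ge|a_j-a_k|$, we get \eqref{eq:sep}. Next, put $z_j:=(1-cr_j)a_j$, where $0<c<1/\sup_jr_j$. The first two relations in \eqref{eq:move} are immediate. The third follows from Lemma \ref{lem:one}, because $\dist(z_j,\partial\Omega)\lesssim r_j\asymp1-|z_j|$.

Now let $\Gamma$ be the matrix with zero diagonal and with
$$\Gamma_{jk}:=\frac{\sqrt{r_jr_k}}{1-\ov a_ja_k}\qquad(j\ne k).$$
We claim that $\Gamma$ is bounded on $\ell^2$. By \eqref{eq:move} and the Riesz basis property,
$$\sum_j\frac{r_j}{|1-\ov z_kz_j|^2}\lesssim\sum_jr_j|\kappa_{z_k}(a_j)|^2\lesssim\|\kappa_{z_k}\|_2^2\lesssim\frac1{r_k}.$$
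This is \eqref{eq:carl}, so $\{z_j\}$ is a Carleson sequence. The matrices
$$\left[\frac{\sqrt{r_jr_k}}{1-\ov z_jz_k}\right]\qquad\text{and}\qquad\left[\sqrt{r_jr_k}\,\frac{1-|z_jz_k|^2}{|1-\ov z_jz_k|^2}\right]$$
are the Gram matrices in $L^2$ of the Cauchy kernels and of the Poisson kernels at the points $z_j$, multiplied by $\sqrt{r_j}$. Both are bounded by Carleson's embedding theorem. By \eqref{eq:sep} and \eqref{eq:move}, we have $|1-\ov a_ja_k|\asymp|1-\ov z_jz_k|$ for $j\ne k$, and
$$\left|\frac1{1-\ov a_ja_k}-\frac1{1-\ov z_jz_k}\right|\lesssim\frac{r_j+r_k}{|1-\ov z_jz_k|^2}\lesssim\frac{1-|z_jz_k|^2}{|1-\ov z_jz_k|^2}.$$
So the difference between $\Gamma$ and the first matrix is dominated entrywise by a multiple of the second, and the claim follows.

Assume \eqref{eq:diag}. By \eqref{eq:point}, both $w$ and $w^*$ are bounded. Substitute $c_j=\sqrt{r_j}\,x_j$ into \eqref{eq:pick}. The diagonal terms on the left contribute $O(\sum_j|x_j|^2)$ by \eqref{eq:diag}. So do the remaining terms, since they come from $\Gamma$ multiplied by bounded diagonal matrices. The sum on the right is comparable to $\sum_j|x_j|^2$. Hence \eqref{eq:pick} holds for some $M$, and Theorem \ref{thm:main} applies.

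\medskip\noindent{\it Part} (c). For $n\ge2$, put $x_n:=2^{-n}$ and $d_n:=16^{-n}$. Choose a set $S_n$ of $2\cdot8^n$ points in $\{t:d_n\le|t-x_n|\le2d_n\}$, symmetric about $x_n$. Let $\sigma$ be the probability measure with mass $d_n$ at each point $e^{it}$, $t\in S_n$, and define the inner function $\theta$ by
$$\frac{1+\theta(z)}{1-\theta(z)}=\int_\T\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta).$$
This $\theta$ and the functions of $K^2_\theta$ are analytic across $\T\setminus\{1\}$, and their values and derivatives there are continuous functionals on $K^2_\theta$. At each atom $\zeta_j$ of $\sigma$, we have $\theta(\zeta_j)=1$ and $|\theta'(\zeta_j)|=1/\sigma(\{\zeta_j\})$. By Clark's theorem \cite{Cl}, the kernels $\kappa_{\zeta_j}$ form an orthogonal basis of $K^2_\theta$.

At $z=e^{ix}$, the integral above equals $ig(x)$, where
$$g(x):=\sum_nd_n\sum_{t\in S_n}\cot\frac{x-t}2.$$
On the interval $|x-x_n|\le d_n/2$, the $n$th term is odd about $x_n$, and its derivative is negative and of size $\asymp8^n/d_n$. On the same interval, the sum of the other terms is $O(2^n)$ and has derivative $O(4^n)$. For large $n$, therefore, $g$ has a zero $y_n$ there. At $\xi_n:=e^{iy_n}$ we have $\theta(\xi_n)=-1$ and $|\theta'(\xi_n)|=2|g'(y_n)|\asymp8^n/d_n$. The functions
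$$f_n:=d_n\kappa_{\xi_n}=d_n\frac{1+\theta}{1-\ov\xi_nz}$$
thus satisfy $f_n(\xi_n)\asymp8^n$, $\|f_n\|_2^2\asymp2^{-n}$ and $f_n^*=-\ov\xi_nzf_n$. Moreover,
$$|f_n(\zeta_j)|+\frac{|f_n'(\zeta_j)|}{|\theta'(\zeta_j)|}\le\frac{3d_n}{|\zeta_j-\xi_n|}+\frac{2d_n\,\sigma(\{\zeta_j\})}{|\zeta_j-\xi_n|^2}\lesssim1.$$
Indeed, the atoms coming from $S_n$ have mass $d_n$ and lie at distance $\asymp d_n$ from $\xi_n$, while the others lie at distance $\gtrsim2^{-n}$. So the seminorm
$$N(f):=\sup_j\frac{|f'(\zeta_j)|+|(f^*)'(\zeta_j)|}{|\theta'(\zeta_j)|}$$
is bounded on $\{f_n\}$. The space $\{f\in K^2_\theta:N(f)<\infty\}$ is complete in the norm $\|f\|_2+N(f)$. Since $\|f_n\|_\infty\to\infty$, the closed graph theorem shows that this space contains an unbounded function $f$.

Near $\zeta_j$ we have $f(z)=\theta(z)\ov{f^*(1/\ov z)}$, and likewise with $f$ and $f^*$ interchanged. Consequently,
$$\lim_{s\uparrow1}D_f(s\zeta_j)=\frac{|f'(\zeta_j)|+|(f^*)'(\zeta_j)|}{|\theta'(\zeta_j)|}.$$
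Choose $a_j=s_j\zeta_j$, with $s_j<1$ so close to $1$ that $D_f(a_j)\le N(f)+1$ and
$$\sum_j\left\|\frac{\kappa_{a_j}}{\|\kappa_{a_j}\|_2}-\frac{\kappa_{\zeta_j}}{\|\kappa_{\zeta_j}\|_2}\right\|_2^2<1.$$
Then $Z=\{a_j\}$ is a complete interpolating sequence. The trace $w=f|_Z$ satisfies \eqref{eq:diag} and is bounded by \eqref{eq:point}. Its only interpolant in $K^2_\theta$ is the unbounded function $f$. \qed

\section{Proofs of Theorems \ref{thm:split} and \ref{thm:any}}

\noindent{\it Proof of Theorem \ref{thm:split}.} We prove the inequality for all $f\in K^2_{z\theta}$. In this form it is invariant under automorphisms of the disk, so it suffices to estimate $|f(0)|$.

Choose $v\in H^\infty$ with $\|I-\theta v\|_\infty=\gamma$, and let $J$ be the inner factor of $v$. Replacing $\theta$ by $\theta J$ turns $f^*$ into $Jf^*$, and $\|Jf^*\|_I\le\|f^*\|_I$. We may thus assume that $v$ is outer. Since $|1-\ov I\theta v|\le\gamma$ on $\T$, we then have $1/v\in H^\infty$. The map $t\mapsto(1-\gamma^2)/t$ preserves the disk $|t-1|\le\gamma$, so the function $e:=\theta-(1-\gamma^2)I/v$ satisfies
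\begin{equation}\label{eq:e}
\|e\|_\infty\le\gamma,\qquad e-\theta\in IH^\infty.
\end{equation}

The next step is the familiar Devinatz--Widom argument; cf.\ \cite{HNP}. The Toeplitz operator $T_{\ov I\theta}T_v=T_{\ov I\theta v}$ is within $\gamma$ of the identity, so $T_{\ov I\theta}$ is invertible. If $\Phi_0:=T_{\ov I\theta}^{-1}1$, then $\ov I\theta\Phi_0=\ov\Phi_1$ for some $\Phi_1\in H^2$, and also $\ov I\theta\Phi_1=\ov\Phi_0$. At least one of $\Phi_0+\Phi_1$ and $i(\Phi_0-\Phi_1)$ is a nonzero function $\Phi\in H^2$ with
$$\theta\Phi=I\ov\Phi.$$
If $\Phi(0)$ were zero, $\Phi$ would lie in the kernel of $T_{\ov I\theta}$. Hence we can arrange that $|\Phi(0)|=1$.

Let $P$ be the orthogonal projection of $H^2$ onto $K^2_I$. Put $p:=|\theta(0)|$, $q:=|I(0)|$ and $\kappa:=P1=1-\ov{I(0)}I$. Here $q<1$, since $I$ cannot be constant when $\gamma<1$, and $\|\kappa\|_2^2=1-q^2$. We have
$$P\Phi=\Phi-\ov{\theta(0)\Phi(0)}\,I,\qquad P(\theta\Phi)=\theta\Phi-\ov{\Phi(0)}\,I,$$
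and the squared norms of these functions are $\|\Phi\|_2^2-p^2$ and $\|\Phi\|_2^2-1$. By \eqref{eq:e}, $P(\theta\Phi)=P(eP\Phi)$ has norm at most $\gamma\|P\Phi\|_2$. Therefore
$$\|P\Phi\|_2^2\le\frac{1-p^2}{1-\gamma^2}.$$
Setting $s:=\sqrt{(1-p^2)/(1-q^2)}$, we obtain
$$\frac{(1+s^2)(1-q^2)}2\le1-pq\le|(P\Phi)(0)|\le\|P\Phi\|_2\|\kappa\|_2\le\frac{s(1-q^2)}{\sqrt{1-\gamma^2}}.$$
Comparison of the two ends gives $s\le(1+\gamma)/\sqrt{1-\gamma^2}$, and so
\begin{equation}\label{eq:key}
\|P\Phi\|_2\|\kappa\|_2\le\frac{1-q^2}{1-\gamma}.
\end{equation}

Now consider the $H^1$ functions $F_1:=f\Phi$ and $F_2:=f^*\Phi$, which satisfy $F_2=I\ov F_1$. Integration against $\ov\kappa$ annihilates $IH^1$. So if $\varphi\in H^\infty$ and $\varphi-f\in IH^2$, then
$$F_1(0)-I(0)\ov{F_2(0)}=\int F_1\ov\kappa=\int\varphi\,(P\Phi)\,\ov\kappa.$$
By \eqref{eq:key}, the left side has modulus at most $(1-q^2)\|f\|_I/(1-\gamma)$. In the same way, $|F_2(0)-I(0)\ov{F_1(0)}|\le(1-q^2)\|f^*\|_I/(1-\gamma)$. Since $|f(0)|=|F_1(0)|$, the required estimate follows from \eqref{eq:alg} with $t=I(0)$.

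For sharpness, take $0<t<1$, $\theta=(z-t)/(1-tz)$ and $f=1/(1-tz)$, so that $f^*=zf$. Let $I$ be the Blaschke factor with zero $a=(t-\gamma)/(1-t\gamma)$. Then $\dist(I,\theta H^\infty)=|I(t)|=\gamma$, and
$$\frac{\|f\|_\infty}{\|f\|_I+\|f^*\|_I}\ge\frac{f(1)}{2f(a)}=\frac{1+t}{2(1-t\gamma)}\to\frac1{1-\gamma}$$
as $t\to1$. \qed

\medskip\noindent{\it Proof of Theorem \ref{thm:any}.} We use the following standard fact. In a Hilbert space with reproducing kernel $L$, the values $w_j$ can be interpolated at the points $a_j$ with norm at most $M$ if and only if the matrix $[M^2L(a_k,a_j)-w_k\ov w_j]$ is positive.

Suppose that $f$ exists, and let $\Phi$ be as in the statement. Then $\vartheta:=\Phi^*/\Phi$ is inner. The function $g:=f/\Phi$ satisfies $\|g\|_2\le M$ and $\ov z\,\ov g\vartheta=\wt f/\Phi\in H^2$, so $g\in K^2_\vartheta$. Applying the above fact to $g$, and multiplying the entries by $\Phi(a_k)\ov{\Phi(a_j)}$, we obtain the stated positivity.

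For the converse, let $\omega$ be a weight on $\T$, bounded away from zero, with $\int\omega=1$. Equip
$$\mathcal K:=K^2_{z\theta}\cap L^2(\omega)\qquad\text{and}\qquad\mathcal K_0:=K^2_\theta\cap L^2(\omega)$$
with the $L^2(\omega)$ norm. These are Hilbert spaces with reproducing kernels, say $L$ and $L_0$, which we compute by the Christoffel--Darboux method. Let $\Phi$ be the normalized kernel of $\mathcal K$ at the origin. The map $f\mapsto f^*$ is an antiunitary involution of $\mathcal K$. The conditions $f(0)=0$ and $f^*(0)=0$ define the subspaces $z\mathcal K_0$ and $\mathcal K_0$, respectively. Hence
$$\mathcal K=z\mathcal K_0\oplus\C\Phi=\mathcal K_0\oplus\C\Phi^*.$$
Comparing the kernels of the two decompositions, we find that
\begin{align*}
L_0(z,\lambda)&=\frac{\Phi(z)\ov{\Phi(\lambda)}-\Phi^*(z)\ov{\Phi^*(\lambda)}}{1-z\ov\lambda},\\
L(z,\lambda)&=\frac{\Phi(z)\ov{\Phi(\lambda)}-z\ov\lambda\,\Phi^*(z)\ov{\Phi^*(\lambda)}}{1-z\ov\lambda}.
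\end{align*}
The constant $1$ is a unit vector in $\mathcal K$, so the kernel $L-1$ is positive. All the more, $\Phi(z)\ov{\Phi(\lambda)}/(1-z\ov\lambda)-1$ is positive. It follows that $\Phi$ has no zeros and that $1/\Phi$ lies in the closed unit ball of $H^2$. The hypothesis now provides a function
\begin{equation}\label{eq:weight}
f_\omega\in K^2_\theta\quad\text{with}\quad f_\omega|_Z=w\quad\text{and}\quad\int|f_\omega|^2\omega\le M^2.
\end{equation}

In particular, the closed convex set $\mathcal F:=\{f\in K^2_\theta:f|_Z=w\}$ is nonempty. Suppose it does not meet the weakly compact convex set $\{g\in L^2:|g|\le M\}$. By the separation theorem, there are $\psi\in L^2$ and $\eps>0$ such that
$$\Bigl|\int f\psi\Bigr|>M(\|\psi\|_1+\eps),\qquad f\in\mathcal F.$$
However, with $\omega:=(|\psi|+\eps)/(\|\psi\|_1+\eps)$, \eqref{eq:weight} gives
$$\Bigl|\int f_\omega\psi\Bigr|\le(\|\psi\|_1+\eps)\int|f_\omega|\,\omega\le M(\|\psi\|_1+\eps).$$
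This contradiction shows that $\mathcal F$ contains a function bounded by $M$. \qed

\end{document}
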